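\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Highly oscillatory thin domains: a short proof]
{A short proof of the homogenized limit in thin domains with very highly
oscillatory boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arrieta and Pereira found the limit of the Neumann problem in a planar domain
of thickness $\eps$ whose upper boundary oscillates at the scale
$\eps^\alpha$, $\alpha>1$. We give a short proof of their result, including
the strong $H^1$ convergence, both for locally periodic graphs and for
comb-like domains. The horizontal flux through the oscillating part is a
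function of one variable whose derivative is $O(1/\eps)$ and which vanishes
between the teeth. By the Poincar\'e inequality on an interval it is
$O(\eps^{\alpha-1})$. No auxiliary boundary value problem, unfolding operator
or oscillating test function is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit, as $\eps\to0$, of the solutions of
\begin{equation}\label{original}
-\Delta w^\eps+w^\eps=h^\eps\quad\text{in }R^\eps,\qquad
\frac{\partial w^\eps}{\partial N^\eps}=0\quad\text{on }\partial R^\eps,
\end{equation}
where $R^\eps$ is a thin planar domain with outward normal $N^\eps$. The model
case is
\[
R^\eps=\{(x_1,x_2)\;|\;0<x_1<1,\ -\eps\,b(x_1)<x_2<\eps\,G(x_1,x_1/\eps^\alpha)\},
\]
with $G$ periodic in its second variable. We also treat domains made of a thin
base and a row of teeth which need not lie under a graph.

The limit is an equation on $(0,1)$ whose diffusion coefficient depends on
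$\alpha$. Without oscillations the coefficient is the rescaled thickness of
the domain \cite{HR}. For $\alpha<1$ it is a harmonic mean of the thickness
\cite{A}, and for $\alpha=1$ it comes from a cell problem \cite{AP0}. For
$\alpha>1$, Arrieta and Pereira \cite{AP} proved that it is
$b(x)+\min_yG(x,y)$: the teeth contribute mass but do not conduct. Oscillating
thin films had been studied earlier by $\Gamma$-convergence in \cite{AB,BFF}.

The proof in \cite{AP} approximates $\min_yG$ by step functions and cuts the
domain along their graphs. It then builds test functions by solving a mixed
boundary value problem in each of about $\eps^{-\alpha}$ rectangles, and
estimates them by Fourier series. The same construction is used in \cite{AV1}.
For purely periodic profiles, Arrieta and Villanueva-Pesqueira \cite{AV2} gave
another proof, which is the closest to ours; see also \cite{ANP,ANV}. They
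unfold the oscillating part and rescale the rest. Using test functions that
oscillate at the scale $\eps^\alpha$, they show that the unfolded horizontal
derivative tends weakly to zero in the teeth. This vanishing is also familiar
from combs of fixed height, periodic \cite{BC} or not \cite{GGM,AD}.

Our purpose is to prove the two theorems of \cite{AP} without these
constructions. The equation itself says that the horizontal flux through the
teeth, as a function of $x_1$, has a derivative of order at most $1/\eps$. The
flux is zero between two teeth, hence somewhere in every interval of length of
order $\eps^\alpha$. So it is of order at most $\eps^{\alpha-1}$, and one can
pass to the limit with fixed test functions of $x_1$ alone. The argument sees
only the spacing of the gaps. A variable profile therefore costs nothing, and
both geometries have the same proof.

The plan of first showing that the horizontal derivative vanishes in the teeth
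is that of \cite{AV2}, and Remark \ref{dual} relates our flux estimate to the
test functions used there. We also take from \cite{AV2} the vertical average
over the base, and from \cite{AP} the reflection used in Section \ref{comb}.
Strong convergence follows from the usual energy argument. No result of these
papers is used in the proofs.

Section \ref{setting} describes the two types of domains and states the
theorems. Section \ref{flux} contains the flux estimate. Section \ref{graphs}
proves the theorem for graphs, and Section \ref{comb} the one for combs.

\section{Setting, notation and main results}\label{setting}

Throughout, $\alpha>1$, $0<\eps<1$, $\partial_i=\partial/\partial x_i$, and $C$
denotes constants independent of $\eps$. A function of $x_1$ is also regarded
as a function of $(x_1,x_2)$. Stretching the vertical variable by $1/\eps$
turns $R^\eps$ into a domain $\Omega^\eps$, and \eqref{original} into the
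problem of finding $u^\eps\in H^1(\Omega^\eps)$ such that
\begin{equation}\label{weak}
\int_{\Omega^\eps}\Big\{\partial_1u^\eps\,\partial_1\varphi
+\frac1{\eps^2}\,\partial_2u^\eps\,\partial_2\varphi+u^\eps\varphi\Big\}
=\int_{\Omega^\eps}f^\eps\varphi
\qquad\forall\varphi\in H^1(\Omega^\eps).
\end{equation}
It has a unique solution by the Lax--Milgram theorem. We write
$S^\eps(x_1)=\{x_2\;|\;(x_1,x_2)\in\Omega^\eps\}$ for the vertical sections, and
assume that
\begin{equation}\label{data}
\|f^\eps\|_{L^2(\Omega^\eps)}\le C,\qquad
\hat f^\eps:=\int_{S^\eps(\cdot)}f^\eps\,dx_2\rightharpoonup\hat f
\quad\text{weakly in }L^2(0,1).
\end{equation}
In both types of domains the lower boundary is given by a function $b$
satisfying
\begin{itemize}
\item[(H1)] $b$ is piecewise $C^1$ and $0<b_0\le b\le b_1$ on $(0,1)$.
\end{itemize}
If $b$ has jumps, the sets it defines are replaced by their interiors.

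\medskip\noindent{\bf Type I. The region between two graphs.}
Let $G:[0,1]\times\R\to[0,G_1]$ satisfy
\begin{itemize}
\item[(H2)] each $G(x,\cdot)$ is lower semicontinuous and periodic, with period
$l(x)\in(0,L]$, and
\[
\omega(h):=\sup\{|G(x,y)-G(x',y)|\;:\;|x-x'|\le h,\ y\in\R\}\to0
\quad\text{as }h\to0.
\]
\end{itemize}
Put $G_\eps(x)=G(x,x/\eps^\alpha)$ and
\[
G_0(x)=\min_{y\in\R}G(x,y),\qquad
m(x)=\frac1{l(x)}\int_0^{l(x)}G(x,y)\,dy,\qquad p=b+m,
\]
and define
\begin{align*}
\Omega^\eps&=\{(x_1,x_2)\;|\;0<x_1<1,\ -b(x_1)<x_2<G_\eps(x_1)\},\\
\Omega_0&=\{(x_1,x_2)\;|\;0<x_1<1,\ -b(x_1)<x_2<G_0(x_1)\}\subset\Omega^\eps .
\end{align*}

\begin{theorem}[{\cite[Theorem 2.1]{AP}}]\label{main}
Assume {\rm(H1)}, {\rm(H2)} and \eqref{data}. Let $u_0\in H^1(0,1)$ be the
unique solution of
\begin{equation}\label{limit}
\int_0^1\big\{(b+G_0)\,u_0'\,\phi'+p\,u_0\,\phi\big\}=\int_0^1\hat f\,\phi
\qquad\forall\phi\in H^1(0,1).
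\end{equation}
Then $\|u^\eps-u_0\|_{L^2(\Omega^\eps)}\to0$, and $u^\eps\to u_0$ strongly in
$H^1(\Omega_0)$.
\end{theorem}

\begin{remark}
In \cite{AP}, $G$ is introduced as a smooth function, and the proof uses that
it is bounded and attains its minima. We ask only for boundedness and lower
semicontinuity in $y$, which makes $\Omega^\eps$ open. The continuity of $l$,
also assumed in \cite{AP}, is not needed.
\end{remark}

\medskip\noindent{\bf Type II. The comb.}
Let $Q_0\subset(0,L)\times(0,G_1)$ be a Lipschitz open set, possibly
disconnected. Its base $\Gamma_0$ is the interior, relative to the axis, of
$\partial Q_0\cap\{x_2=0\}$. This is the set along which a tooth is attached.
(Taking the interior makes no difference for a finite union of segments. It
excludes teeth that touch the axis only along a Cantor set and so are not
joined to the rest of the domain.) Assume that
\begin{itemize}
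\item[(HQ)] $\partial Q_0$ does not meet $\{0,L\}\times(0,G_1]$, and the first
eigenvalue $e_1$ of $-\Delta$ in $Q_0$, with Dirichlet condition on $\Gamma_0$
and Neumann condition elsewhere, is positive.
\end{itemize}
Thus $e_1\int_{Q_0}v^2\le\int_{Q_0}|\nabla v|^2$ for every $v\in H^1(Q_0)$
vanishing on $\Gamma_0$. Let $N_\eps$ be the integer part of
$1/(L\eps^\alpha)$, and define
\begin{align*}
\Omega_-&=\{(x_1,x_2)\;|\;0<x_1<1,\ -b(x_1)<x_2<0\},\\
\Omega^\eps_+&=\bigcup_{n=0}^{N_\eps-1}
\{(\eps^\alpha(nL+y_1),y_2)\;|\;(y_1,y_2)\in Q_0\},\qquad
\Omega^\eps=\operatorname{Int}\big(\overline{\Omega_-\cup\Omega^\eps_+}\big).
\end{align*}

\begin{theorem}[{\cite[Theorem 2.4]{AP}}]\label{main2}
Assume {\rm(H1)}, {\rm(HQ)} and \eqref{data}. Put $q=b+|Q_0|/L$, and let
$u_0\in H^1(0,1)$ be the unique solution of
\[
\int_0^1\big\{b\,u_0'\,\phi'+q\,u_0\,\phi\big\}=\int_0^1\hat f\,\phi
\qquad\forall\phi\in H^1(0,1).
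\]
Then $\|u^\eps-u_0\|_{L^2(\Omega^\eps)}\to0$, and $u^\eps\to u_0$ strongly in
$H^1(\Omega_-)$.
\end{theorem}

\section{An estimate for the horizontal flux}\label{flux}

In this section $\Omega^\eps$ is of either type, so it lies in the rectangle
$D=(0,1)\times(-b_1,G_1)$. The choice $\varphi=u^\eps$ in \eqref{weak} gives
\begin{equation}\label{apriori}
\|u^\eps\|_{L^2(\Omega^\eps)}+\|\partial_1u^\eps\|_{L^2(\Omega^\eps)}
+\eps^{-1}\|\partial_2u^\eps\|_{L^2(\Omega^\eps)}\le C.
\end{equation}
Given $\eta\in C_c^\infty(D)$, we call $\gamma\in(0,1)$ a \emph{gap} for $\eta$
if the line $x_1=\gamma$ does not meet $\Omega^\eps\cap\supp\eta$.

\begin{lemma}\label{key}
Let $0<d<1$. If every closed interval of length $d$ in $(0,1)$ contains a gap
for $\eta$, then
\[
\Big|\int_{\Omega^\eps}\eta\,\partial_1u^\eps\Big|
\le C\,\|\eta\|_{C^1}\,\frac d\eps .
\]
\end{lemma}

\begin{proof}
Set
\[
J(x_1)=\int_{S^\eps(x_1)}\eta\,\partial_1u^\eps\,dx_2,\qquad
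F=\partial_1u^\eps\,\partial_1\eta
+\frac1{\eps^2}\,\partial_2u^\eps\,\partial_2\eta+(u^\eps-f^\eps)\,\eta .
\]
For $\varphi=\eta\,\phi(x_1)$ with $\phi\in C_c^\infty(0,1)$, equation
\eqref{weak} reads $\int_0^1J\phi'=-\int_{\Omega^\eps}F\phi$. Hence
$J\in W^{1,1}(0,1)$, and we take it continuous. By \eqref{data} and
\eqref{apriori},
\[
\|J'\|_{L^1(0,1)}\le\|F\|_{L^1(\Omega^\eps)}\le C\|\eta\|_{C^1}/\eps .
\]

If $\gamma$ is a gap, then $\eta\,\mathbf 1_{\{x_1>\gamma\}}$ is also smooth in
$\Omega^\eps$, with bounded gradient. The same computation therefore gives
$J\,\mathbf 1_{(\gamma,1)}\in W^{1,1}(0,1)$. Such a function has no jump, so
$J(\gamma)=0$.

Every $x\in(0,1)$ is thus within distance $d$ of a zero of $J$, whence
$|J(x)|\le\int_{(0,1)\cap[x-d,x+d]}|J'|$. Integration in $x$ gives
$\|J\|_{L^1}\le2d\,\|J'\|_{L^1}$, and
$\int_0^1J=\int_{\Omega^\eps}\eta\,\partial_1u^\eps$.
\end{proof}

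\begin{remark}\label{dual}
Pairing $J'$ with a sawtooth function that jumps at the gaps amounts to
inserting in \eqref{weak} an oscillating test function of the kind used in
\cite{AV2,GGM}. In this sense Lemma \ref{key} is the dual form of their
argument.
\end{remark}

\section{Thin domains between two graphs}\label{graphs}

We use the elementary averaging theorem (see \cite[Chapter 2]{CD}): if $g$ is
bounded, measurable and periodic, then $g(\cdot/\delta)$ tends to the mean of
$g$ weakly-$*$ in $L^\infty(0,1)$ as $\delta\to0$.

\subsection{Three properties of the domains}
Since $G_0(x)=\inf_yG(x,y)$ and $m(x)=\lim_{T\to\infty}T^{-1}\int_0^TG(x,y)\,dy$,
both functions are continuous, with modulus $\omega$. Define
\[
D_+=\{(x_1,x_2)\in D\;|\;x_2>G_0(x_1)\},\qquad
U^\eps(x_1)=\frac1{b_0}\int_{-b_0}^0u^\eps(x_1,x_2)\,dx_2 .
\]

\begin{lemma}\label{three}
The following hold.
\begin{itemize}
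\item[(i)] If $\eta\in C_c^\infty(D_+)$ and $\eps$ is small enough, every
closed interval of length $L\eps^\alpha$ in $(0,1)$ contains a gap for $\eta$.
\item[(ii)] The length $|S^\eps(\cdot)|$ tends to $p$ weakly-$*$ in
$L^\infty(0,1)$.
\item[(iii)] $\|u^\eps-U^\eps\|_{L^2(\Omega^\eps)}\le C\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $I$ be such an interval and fix $z\in I$. The interval $I/\eps^\alpha$
contains a full period of $G(z,\cdot)$, so $G(z,\gamma/\eps^\alpha)=G_0(z)$ for
some $\gamma\in I$. Hence
$G_\eps(\gamma)\le G_0(\gamma)+2\omega(L\eps^\alpha)$. On $\supp\eta$ the
function $x_2-G_0(x_1)$ has a positive lower bound, and $\gamma$ is a gap once
$2\omega(L\eps^\alpha)$ is below that bound.

(ii) We have $|S^\eps|=b+G_\eps$ a.e. Let $\mu$ be a weak-$*$ limit point of
the bounded family $G_\eps$. On an interval of length $h$ containing a point
$z$, we have $|G_\eps-G(z,\cdot/\eps^\alpha)|\le\omega(h)$. By the averaging
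theorem, $|\mu-m(z)|\le\omega(h)$ a.e.\ on that interval. Thus
$|\mu-m|\le2\omega(h)$ a.e.\ in $(0,1)$ for every $h>0$, and $\mu=m$.

(iii) For a.e.\ $x_1$, the section $S^\eps(x_1)$ is an interval containing
$(-b_0,0)$ on which $u^\eps(x_1,\cdot)$ is absolutely continuous. On it,
$|u^\eps-U^\eps|\le\int_{S^\eps(x_1)}|\partial_2u^\eps|\,dx_2$. Therefore
$\|u^\eps-U^\eps\|_{L^2(\Omega^\eps)}
\le(b_1+G_1)\|\partial_2u^\eps\|_{L^2(\Omega^\eps)}\le C\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}
Let $\xi^\eps$ be $\partial_1u^\eps$ extended by zero to $D$. By
\eqref{apriori}, $\xi^\eps$ is bounded in $L^2(D)$ and $U^\eps$ is bounded in
$H^1(0,1)$. So every sequence $\eps\to0$ has a subsequence along which
$\xi^\eps\rightharpoonup\xi$ in $L^2(D)$ and $U^\eps\to u$ in $L^2(0,1)$, with
$u\in H^1(0,1)$. By Lemma \ref{three}(iii),
\begin{equation}\label{L2}
\|u^\eps-u\|_{L^2(\Omega^\eps)}\to0 .
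\end{equation}

\medskip\noindent{\bf (a). The limit flux.}
In $\Omega_0$, \eqref{L2} gives $\xi=u'$ in the sense of distributions. Below
the graph of $-b$, all the $\xi^\eps$ vanish. For $\eta\in C_c^\infty(D_+)$,
Lemmas \ref{key} and \ref{three}(i) give
$\int_D\xi^\eps\eta=O(\eps^{\alpha-1})\to0$, so $\xi=0$ in $D_+$. These three
regions cover $D$ up to a null set. Hence
\begin{equation}\label{xi}
\xi=u'\,\mathbf 1_{\Omega_0}.
\end{equation}

\medskip\noindent{\bf (b). The limit equation.}
For $\varphi=\phi(x_1)$ with $\phi\in H^1(0,1)$, equation \eqref{weak} reads
\[
\int_D\xi^\eps\phi'+\int_{\Omega^\eps}(u^\eps-u)\,\phi
+\int_0^1|S^\eps|\,u\,\phi=\int_0^1\hat f^\eps\phi .
\]
By \eqref{xi}, \eqref{L2}, Lemma \ref{three}(ii) and \eqref{data}, the limit of
this identity is \eqref{limit} for $u$. That problem is coercive, since
$b+G_0\ge b_0$ and $p\ge b_0$. So $u=u_0$, and all the convergences above hold
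without passing to a subsequence.

\medskip\noindent{\bf (c). Strong convergence.}
For $\varphi=u^\eps-u_0$, equation \eqref{weak} reads
\[
\|\xi^\eps\|_{L^2(D)}^2+\frac1{\eps^2}\|\partial_2u^\eps\|_{L^2(\Omega^\eps)}^2
=\int_D\xi^\eps u_0'+\int_{\Omega^\eps}(f^\eps-u^\eps)(u^\eps-u_0).
\]
By \eqref{L2} and \eqref{xi}, the right side tends to
$\int_D\xi\,u_0'=\|\xi\|_{L^2(D)}^2$. Since $\xi^\eps\rightharpoonup\xi$, it
follows that
\begin{equation}\label{strong}
\|\xi^\eps-\xi\|_{L^2(D)}^2
+\frac1{\eps^2}\|\partial_2u^\eps\|_{L^2(\Omega^\eps)}^2\to0 .
\end{equation}
Restricting \eqref{L2} and \eqref{strong} to $\Omega_0$, we obtain
$u^\eps\to u_0$ in $H^1(\Omega_0)$. \qed

\section{Comb-like thin domains}\label{comb}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $G_0=0$, $\Omega_0=\Omega_-$ and $p=q$, and define $D_+$ and $U^\eps$ as
before. The argument of Section \ref{proof} then applies word for word once the
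three statements of Lemma \ref{three} are checked.

(i) By (HQ), the lines $x_1=nL\eps^\alpha$ do not meet
$\Omega^\eps\cap\{x_2>0\}$. So every multiple of $L\eps^\alpha$ in $(0,1)$ is a
gap for every $\eta\in C_c^\infty(D_+)$.

(ii) Let $g(y_1)$ be the length of the vertical section of $Q_0$ at $y_1$,
extended $L$-periodically. Its mean is $|Q_0|/L$, and
$|S^\eps(x_1)|=b(x_1)+g(x_1/\eps^\alpha)$ a.e.\ outside an interval of length
less than $L\eps^\alpha$. The averaging theorem gives the limit $q$.

(iii) The proof of Lemma \ref{three}(iii) gives
$\|u^\eps-U^\eps\|_{L^2(\Omega_-)}\le C\eps$. Reflect the strip $-b_0<x_2<0$
onto $0<x_2<G_1$ by setting $v(x_1,x_2)=u^\eps(x_1,-b_0x_2/G_1)$. Then
$\|v-U^\eps\|_{L^2(\Omega^\eps_+)}\le C\eps$ as well. The function $w=u^\eps-v$
belongs to $H^1(\Omega^\eps_+)$ and has zero trace on the base of each tooth.
Apply the inequality in (HQ) to each tooth, rescaled to $Q_0$, and sum. By
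\eqref{apriori},
\[
e_1\int_{\Omega^\eps_+}w^2
\le\int_{\Omega^\eps_+}\big\{\eps^{2\alpha}|\partial_1w|^2+|\partial_2w|^2\big\}
\le C\eps^2 .
\]
Since $u^\eps-U^\eps=w+(v-U^\eps)$ in $\Omega^\eps_+$, statement (iii) follows.
\end{proof}

\begin{remark}
For both types of domains, \eqref{strong} also shows that
$\|\partial_1u^\eps\|_{L^2(\Omega^\eps\setminus\Omega_0)}$ and
$\eps^{-1}\|\partial_2u^\eps\|_{L^2(\Omega^\eps)}$ tend to zero. Periodicity
enters only through Lemma \ref{three}, and the length $L\eps^\alpha$ in part
(i) could be replaced by any length that is $o(\eps)$.
\end{remark}

\end{document}
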